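# Beyond the Two Branches: a $Z'$ with One $\bar sd$ Coupling Facing $\Delta M_K$, $K\to\pi\nu\bar\nu$ and Charm Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract**

Aebischer, Buras and Kumar found that a $Z'$ with only a left-handed (LH) or only a right-handed (RH) $\bar sd$ coupling, which lowers $\Delta M_K$ and respects $\varepsilon_K$, confines the two $K\to\pi\nu\bar\nu$ rates to a line. We derive the general relation of which this line is a special case. To all orders in the gauge and top Yukawa couplings, the mixing amplitude is proportional to $z(z-2w\lambda_t)$, where $z$ is the flavour-violating coupling and $w$ is real. We solve the $\varepsilon_K$ and $\Delta M_K$ conditions in closed form and obtain a sharp band for the two rates, valid for arbitrary lepton couplings. For $\Delta M_K$ below its Standard Model (SM) value, the known line is recovered only if $w=0$.

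For a RH coupling, $w$ is as large as the flavour-diagonal couplings. One such coupling can then enhance $K_L\to\pi^0\nu\bar\nu$ by almost an order of magnitude while $K^+\to\pi^+\nu\bar\nu$ and $\varepsilon_K$ keep their SM values. This was thought to require two independent couplings. For a LH coupling we find the sum rule $\Delta M_K^{\rm BSM}/\Delta M_K^{\rm exp}=-44(2)\,x_D^{\rm BSM}$. Barring cancellations in charm mixing, it limits the suppression of $\Delta M_K$ to 22%, or 40% with third-generation couplings. Finally, $\varepsilon_K$ does not exclude the QCD penguin scenario for $\varepsilon'/\varepsilon$.

## 1 Introduction

The NA62 collaboration has measured [5]
$$\mathcal B(K^+\to\pi^+\nu\bar\nu)=(9.6^{+1.9}_{-1.8})\times10^{-11},\tag{1}$$
to be compared with the SM predictions [3]
$$\mathcal B(K^+\to\pi^+\nu\bar\nu)=8.65(42)\times10^{-11},\qquad \mathcal B(K_L\to\pi^0\nu\bar\nu)=3.05(17)\times10^{-11}.\tag{2}$$
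The experimental limit on the neutral mode is still almost two orders of magnitude above the SM.

The parameter $\varepsilon_K$ agrees with the SM. For $\Delta M_K$, lattice QCD gave $7.7(2.1)\times10^{-15}$ GeV [6] and later $5.8(0.6)(2.3)\times10^{-15}$ GeV [7], while the measured value is $3.484\times10^{-15}$ GeV. The two central values call for a contribution beyond the SM (BSM) with
$$R\equiv\Delta M_K^{\rm BSM}/\Delta M_K^{\rm exp}=-1.2\quad\text{and}\quad-0.66 .\tag{3}$$
The later tension is only about $1\sigma$, so we use these numbers as illustrative targets.

Aebischer, Buras and Kumar [1] studied these observables for a heavy $Z'$ in the SM effective field theory (SMEFT). They concluded that:

- With one flavour-violating chirality, $R<0$ and $\varepsilon_K$ place the two rates on the "MB-branch", a line parallel to the Grossman–Nir bound. An anticorrelation needs both chiralities.
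- An imaginary LH coupling can supply the suppression of $\Delta M_K$.
- Renormalization group (RG) effects in $\varepsilon_K$ exclude the QCD penguin scenario for $\varepsilon'/\varepsilon$.

The first conclusion builds on the work of Blanke [4], who assumed that no left-right $\Delta S=2$ operator is generated. It was developed in [2] and is the starting point of the most recent analysis [3]. There, one chirality allows $K_L\to\pi^0\nu\bar\nu$ to be enhanced by at most a factor of five, and not at all if the charged mode has its SM value.

Our goal is to replace these statements by analytic relations valid for arbitrary flavour-diagonal couplings. Several ingredients are known:

- The top Yukawa coupling turns RH currents into left-right $\Delta S=2$ operators. This was found for flavour-violating $Z$ couplings in [8, 9] and is contained in the general formulae of [10, 11].
- The Cabibbo rotation leaves the imaginary part of a doublet coupling unchanged [12]. Ref. [13] studies $SU(2)_L$ links between the mixing amplitudes in $Z'$ models, with emphasis on $b\to s$ couplings.
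- The back-rotation to the mass basis is discussed in [1, 14].

To our knowledge, the relation (18), the band (20), the closed form (14) and the bounds (24)–(27) on $\Delta M_K$ are new.

Section 2 fixes the notation. Section 3 derives the form of the amplitudes and computes $w$. Section 4 contains the consequences, and Section 5 summarizes them. All numbers follow from closed formulae by substitution; we have made no scan or global fit.

## 2 Basic Formalism

### 2.1 Strategy

We proceed in three steps.

**Step 1:** We determine how the amplitudes depend on the flavour-violating coupling.

**Step 2:** We fix this coupling from $R$ and $\varepsilon_K$. As in [1], we write $\varepsilon_K^{\rm BSM}=\kappa_\varepsilon\cdot10^{-3}$ with $|\kappa_\varepsilon|\le0.2$, and $(\varepsilon'/\varepsilon)^{\rm BSM}=\kappa_{\varepsilon'}\cdot10^{-3}$.

**Step 3:** We eliminate the lepton couplings from the two $K\to\pi\nu\bar\nu$ rates.

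### 2.2 SMEFT matching and observables

The $Z'$ has mass $M$ and couples through
$$\mathcal L=-Z'_\mu\Big[\sum_{f=q,u,d,\ell,e}g_f^{ij}\,\bar f^i\gamma^\mu f^j+g_H\,H^\dagger i\overleftrightarrow D^\mu H\Big].\tag{4}$$
We define $G_f=g_f/M$ and $G_H=g_H/M$. Tree-level matching at $\Lambda=M$ gives, for example,
$$[\mathcal C^{(1)}_{qd}]_{ijkl}=-G_q^{ij}G_d^{kl},\qquad[\mathcal C^{(1)}_{ud}]_{ijkl}=-G_u^{ij}G_d^{kl},\qquad[\mathcal C_{Hd}]_{kl}=-G_HG_d^{kl}.$$
We use the basis in which the down-type Yukawa matrix is diagonal, and the standard phase convention of the CKM matrix $V$. For numbers we take $M=3$ TeV and $\lambda_t=V_{ts}^*V_{td}=(-3.31+1.45\,i)\times10^{-4}$.

For $P=K,D$, let $\mathcal M_P$ be twice the BSM mixing amplitude. We choose its sign so that ${\rm Re}\,\mathcal M_P$ is the shift of $m_{\text{CP-odd}}-m_{\text{CP-even}}$. Then
$$\mathcal M_K/\Delta M_K^{\rm exp}=R+iI,\qquad |I|=\frac{2\sqrt2}{0.94}\,|\varepsilon_K^{\rm BSM}|=3.0\times10^{-3}|\kappa_\varepsilon| ,\tag{5}$$
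where 0.94 is the usual long-distance factor. With QCD effects alone, a single coupling $z=G^{21}$ gives $R+iI=\Lambda_K^2z^2$, with $\Lambda_K=690$ TeV [15].

The $s\to d\nu\bar\nu$ amplitude is a $3\times3$ matrix $X$ in lepton flavour. We write $\langle\cdot\rangle=\frac13{\rm tr}$ and divide out the usual normalization factors [3]:
$$B_+=\frac{\mathcal B(K^+\to\pi^+\nu\bar\nu)}{5.157\times10^{-11}}=\langle XX^\dagger\rangle,\qquad B_L=\frac{\mathcal B(K_L\to\pi^0\nu\bar\nu)}{2.231\times10^{-10}}=\Big\langle\Big(\frac{X-X^\dagger}{2i}\Big)^2\Big\rangle.\tag{6}$$
In the SM, $X=-u_0+iv_0$, and (2) gives $u_0=1.241$ and $v_0=0.370$.

## 3 $Z'$ Contributions: Setup

### 3.1 Scenarios

At the scale $\Lambda$ we allow one off-diagonal quark coupling:
$$\text{LHS}:\ z=G_q^{21},\qquad\qquad\text{RHS}:\ z=G_d^{21}.\tag{7}$$
The diagonal entries of $G_q,G_u,G_d$, the Higgs coupling and the Hermitian lepton matrices are arbitrary. This includes the LHS and RHS of [1] and the scenario of [2].

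### 3.2 The amplitudes to all orders

We work at order $1/M^2$ and neglect the up and charm Yukawa couplings. The up-type Yukawa matrix then enters only through the vector $y_tV_{ti}^*$, with $(Y_uY_u^\dagger)_{ij}=y_t^2V_{ti}^*V_{tj}$.

Rephase $q^i$ and $d^i$ by a common phase for each $i$, so that all $V_{ti}$ become positive. This leaves $Y_d$ and the diagonal couplings unchanged, and turns $z$ into $\tilde z=ze^{-i\arg\lambda_t}$.

Now $\tilde z$ is the only complex parameter of the quark sector, and lepton couplings enter four-quark operators only through real traces. Every four-quark coefficient is therefore a polynomial of degree at most two in $\tilde z,\tilde z^*$ with **real** coefficients. This holds at any scale and loop order, and it includes the rotation to the mass basis. The $K^0$–$\bar K^0$ matrix elements of local operators are real by the CP invariance of QCD.

Next, first-generation number is broken only by $z$ and $V_{td}$, and second-generation number only by $z$ and $V_{ts}$. Each $s$–$d$ transition not supplied by $z$ thus costs a factor $|\lambda_t|$. In the rephased basis the mixing amplitude must be
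$$\alpha\,\tilde z^2+\beta\,|\lambda_t|\,\tilde z+\mathcal O(|\lambda_t|^2),\qquad\alpha,\beta\ \text{real}.$$
Undoing the rephasing multiplies it by $e^{2i\arg\lambda_t}$, so that
$$\boxed{R+iI=\Lambda_K^2\,z\,(z-2w\lambda_t),\qquad w\in\mathbb R.}\tag{8}$$
The number $w$ is linear in the flavour-diagonal couplings. The same argument for the semileptonic amplitude gives
$$X=-u_0+iv_0+z\,n,\qquad n=n^\dagger.\tag{9}$$
At tree level $n=9.7\times10^3\,{\rm TeV}^2\,(G_\ell+G_H)$. Loop corrections, including the RG-induced $Z$ couplings of [1], only change the Hermitian matrix $n$.

Three kinds of terms have been dropped:

- In (8), the $z$-independent term of order $\lambda_t^2$ is a small correction to the SM top box. It can be absorbed into $R$ and $\kappa_\varepsilon$.
- In (9), there is a one-loop term proportional to $\lambda_t$. It has no chiral enhancement and is below 1% of $zn$ in our examples.
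- Charm loops are suppressed by $|\lambda_c|m_c^2/(|\lambda_t|m_t^2)\approx4\%$, for equal couplings to charm and top.

### 3.3 RG running: right-handed scenario

We take $G_q^{11}=G_q^{22}\equiv G_Q$, which charm mixing requires to within $3\times10^{-3}\,{\rm TeV}^{-1}$, and write $G_t=G_u^{33}$. The back-rotation then has no effect at first order in $y_t^2$.

Collect the colour singlet and octet coefficients into the two-component vectors
$$\mathbf C_q=[\mathcal C_{qd}^{(1,8)}]_{1121}=[\mathcal C_{qd}^{(1,8)}]_{2221},\qquad\mathbf C_t=[\mathcal C_{ud}^{(1,8)}]_{3321},\qquad\mathbf C=[\mathcal C_{qd}^{(1,8)}]_{2121}.$$
Let $\mathbf e=(1,0)^T$, and let a dot denote $16\pi^2\,d/d\ln\mu$. To first order in $y_t^2$ in $\mathbf C$, the SMEFT equations [16] read
$$\dot{\mathbf C}_q=g_s^2\gamma_{LR}\mathbf C_q,\qquad\dot{\mathbf C}_t=g_s^2\gamma_{RR}\mathbf C_t,\qquad\dot{\mathbf C}=g_s^2\gamma_{LR}\mathbf C+y_t^2\lambda_t\big(\mathbf C_q-\mathbf C_t+[\mathcal C_{Hd}]_{21}\mathbf e\big),\tag{10}$$
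$$\gamma_{LR}=\begin{pmatrix}0&-8/3\\-12&-14\end{pmatrix},\qquad\gamma_{RR}=\begin{pmatrix}0&8/3\\12&-4\end{pmatrix}.$$
We have omitted electroweak gauge terms and gluon penguins. At lowest order the penguins add the same term to $\mathbf C_q$ and $\mathbf C_t$, so they first affect $w$ at relative order $\alpha_s^2$.

Put $\eta=\alpha_s(\Lambda)/\alpha_s(\mu)$. An eigenmode with eigenvalue $\gamma$ scales as $\eta^{\gamma/14}$, and at this order $y_t^2=y_t^2(\Lambda)\,\eta^{-8/7}$. The eigenmodes are:

- for $\gamma_{LR}$: $C_S=C^{(1)}+\frac43C^{(8)}$ and $C_V=C^{(1)}-\frac16C^{(8)}$, with eigenvalues $-16$ and $2$;
- for $\gamma_{RR}$: $C^{(1)}+\frac13C^{(8)}$ and $C^{(1)}-\frac23C^{(8)}$, with eigenvalues $4$ and $-8$.

Hence the $(S,V)$ components of the two source vectors are
$$\mathbf C_q:\ -zG_Q\big(\eta^{-8/7},\ \eta^{1/7}\big),\qquad \mathbf C_t:\ -zG_t\big(2\eta^{2/7}-\eta^{-4/7},\ \tfrac12\eta^{2/7}+\tfrac12\eta^{-4/7}\big).\tag{11}$$

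Write the components of $\mathbf C$ as $C_S=-z\zeta_S\eta^{-8/7}$ and $C_V=-z\zeta_V\eta^{1/7}$. Since $\eta$ is linear in $\ln\mu$, the last equation in (10) integrates to
$$\begin{aligned}\zeta_S&=-\lambda_t\xi_0\big[f_{-8/7}G_Q-(2f_{2/7}-f_{-4/7})G_t+G_H\big],\\ \zeta_V&=-\lambda_t\xi_0\big[f_{-8/7}G_Q-\tfrac12(f_{-1}+f_{-13/7})G_t+f_{-9/7}G_H\big].\end{aligned}\tag{12}$$
Here, with $\eta_0=\eta(\mu_{\rm EW})$,
$$\xi_0=\frac{y_t^2(\Lambda)}{16\pi^2}\ln\frac\Lambda{\mu_{\rm EW}},\qquad f_k=\frac1{1-\eta_0}\int_{\eta_0}^1\eta^k\,d\eta.\tag{13}$$

We choose $\mu_{\rm EW}=160$ GeV. At this scale the one-loop matching function $I_1$ of [10] vanishes, and the remaining finite term is a 3% effect. Then $\eta_0=0.737$ and $\xi_0=0.0115$. The coefficients of $(G_Q,-G_t,G_H)$ in the two brackets of (12) are $(1.19,\,0.83,\,1)$ and $(1.19,\,1.24,\,1.21)$.

The hadronic weights $\kappa_S\approx112$ and $\kappa_V\approx10.5$ are derived in the Appendix. With them,
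$$\boxed{w_{\rm RHS}=\frac{\kappa_S\zeta_S-\kappa_V\zeta_V}{\lambda_t}\approx-1.4\,G_Q+0.9\,G_t-1.1\,G_H.}\tag{14}$$
The chiral enhancement compensates the loop factor. These are leading-logarithmic coefficients, for which we estimate an uncertainty of 30%. The form (8) is not affected by it.

Without QCD resummation, $w$ would be proportional to $G_Q-G_t+G_H$. This combination vanishes for universal couplings that leave the top Yukawa term invariant. Equation (14) shows that the cancellation does not survive: a coupling to baryon number gives $w\approx-0.5\,G_Q$.

### 3.4 RG running: left-handed scenario

Here the enhanced term comes from the back-rotation. Let $\xi=\xi_0f_{-8/7}=0.0137$ and $P_{ij}=V_{ti}^*V_{tj}$. The equation $\dot Y_d\supset-\frac32Y_uY_u^\dagger Y_d$ gives, up to an overall factor,
$$Y_d(\mu_{\rm EW})=\big(1+\tfrac32\xi P\big)\,Y_d(\Lambda),\qquad (Y_d^\dagger Y_d)_{21}=3\xi\lambda_t\,y_sy_d .$$
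The rotation $1+\Theta$ of the RH fields that removes this entry has $\Theta_{21}=-3\xi\lambda_ty_sy_d/(y_s^2-y_d^2)$. It generates $G_d^{21}=(G_d^{22}-G_d^{11})\Theta_{21}$. Therefore
$$w_{\rm LHS}=3(\kappa_S-\kappa_V)\,\xi\,\frac{m_dm_s}{m_s^2-m_d^2}\,(G_d^{11}-G_d^{22})\approx0.21\,(G_d^{11}-G_d^{22}).\tag{15}$$
Terms without chiral enhancement add about 1% of the diagonal couplings to $w$. They act as a shift of $z$, and we neglect them.

## 4 $Z'$ Contributions: Results

### 4.1 $\varepsilon_K$ and $\Delta M_K$

Equation (8) has the two solutions
$$z=w\lambda_t\pm\sqrt{w^2\lambda_t^2+(R+iI)/\Lambda_K^2}.\tag{16}$$
Set $I=0$ first, and write $w\lambda_t=a+ib$ and $z=z_1+iz_2$. The $\varepsilon_K$ condition is
$$(z_1-a)(z_2-b)=ab .\tag{17}$$
For $w=0$ this gives the two axes, which are the two branches of [4]. For $w\ne0$ it is a hyperbola that meets the axes only at $z=0$.

Let $r=z_1/z_2$. Then (17) gives $z_1=a+br$ and $z_2=b+a/r$. Inserting these into $(z-w\lambda_t)^2-(w\lambda_t)^2$ yields
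$$\boxed{R=-\Lambda_K^2w^2(1+r^2)\left[\frac{({\rm Re}\,\lambda_t)^2}{r^2}-({\rm Im}\,\lambda_t)^2\right].}\tag{18}$$
Numerically, $R=-0.052\,(w\,{\rm TeV})^2(1+r^2)(r^{-2}-0.191)$.

The right-hand side of (18) increases strictly with $r^2$. It rises from $-\infty$ at $r=0$ to zero at $|r|=|{\rm Re}\,\lambda_t|/{\rm Im}\,\lambda_t=2.3$. Thus for $w\neq0$ each $R<0$ determines exactly one pair $\pm r$, with $0<|r|<2.3$. A purely imaginary coupling, $r=0$, is a solution only for $w=0$.

The tolerance in $\varepsilon_K$ hardly matters. To first order, $\delta z=iI/[2\Lambda_K^2(z-w\lambda_t)]$. For $R<0$ and $|r|\le1$,
$$|z-w\lambda_t|^2-|w\lambda_t|^2=(1-r^2)(a^2/r^2-b^2)\ge0,$$
so $|z-2w\lambda_t|\le2|z-w\lambda_t|$. It follows that $|\delta z/z|\le|I/R|\le6\times10^{-4}/|R|$. As in [1, 2], the phase of $z$ must be adjusted with this precision.

### 4.2 $K\to\pi\nu\bar\nu$

Define the Hermitian matrix $Y=v_0+z_2n$ and the number $p=u_0+rv_0$. Equation (9) becomes $X=-(p-rY)+iY$. Since $p-rY$ and $Y$ commute, (6) gives
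$$B_L=\langle Y^2\rangle,\qquad B_+=p^2-2pr\langle Y\rangle+(1+r^2)B_L.\tag{19}$$
The Cauchy–Schwarz inequality $\langle Y\rangle^2\le\langle Y^2\rangle$ then implies
$$\boxed{\big|B_+-p^2-(1+r^2)B_L\big|\le2|pr|\sqrt{B_L}.}\tag{20}$$

This holds for all lepton couplings, including flavour-violating ones, and it cannot be improved. At fixed $\langle Y^2\rangle$, diagonal matrices realize every value of $\langle Y\rangle$ between $\pm\sqrt{B_L}$, and $G_\ell$ can be chosen to give any $Y$. Lepton-universal couplings lie on the boundary. If the small $\tau$-mass dependence of $u_0$ is kept, the same argument gives (20) with $p$ replaced by $\langle p^2\rangle^{1/2}$.

For $r=0$ the band collapses to $B_+=u_0^2+B_L$, which is the MB-branch. In general, solving (20) for $B_L$ gives the sharp limit
$$\sqrt{B_L}\le\frac{|pr|+\sqrt{(1+r^2)B_+-p^2}}{1+r^2}.\tag{21}$$
Take the solution with $r<0$ and set $B_+$ to its SM value $u_0^2+v_0^2$. The square root in (21) then equals $|r|u_0+v_0$, and the maximal enhancement is
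$$R^0\equiv\frac{B_L}{B_L^{\rm SM}}=\left[\frac{1-r^2+2|r|u_0/v_0}{1+r^2}\right]^2.\tag{22}$$
This exceeds one for $0<|r|<u_0/v_0=3.36$, and hence for all solutions with $R<0$.

For universal couplings, $B_+$ is a convex parabola in $Y$. It takes its SM value at $Y=v_0$ and at $Y=-v_0\sqrt{R^0}$. Any $Y$ between $-v_0\sqrt{R^0}$ and $-v_0$ therefore raises the neutral rate and lowers the charged one. **For every $w\ne0$ and $R<0$, one flavour-violating coupling can produce an anticorrelation.**

### 4.3 Right-handed scenario

By (14), $g_u^{33}\approx1.6$ at $M=3$ TeV gives $w=0.5\,{\rm TeV}^{-1}$. Table 1 shows what follows from (18), (21) and (22).

| $R$ | $r$ | ${\rm Im}\,z$ [$10^{-3}$/TeV] | $G_\ell$ [1/TeV] | $R^0$ with SM $K^+$ rate | max. $R^0$ at the upper $1\sigma$ edge of (1) |
|---|---|---|---|---|---|
| MB-branch | 0 | – | – | 1 | 5.0 |
| $-1.2$ | $-0.105$ | 1.65 | $-0.06$ | 2.8 | 7.5 |
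| $-0.66$ | $-0.142$ | 1.24 | $-0.09$ | 3.6 | 8.5 |
| $-0.2$ | $-0.262$ | 0.70 | $-0.19$ | 6.3 | 11.4 |
| $-0.1$ | $-0.381$ | 0.51 | $-0.30$ | 8.9 | 13.9 |

*Table 1: The RHS with $w=0.5\,{\rm TeV}^{-1}$ and $\kappa_\varepsilon=0$. The universal coupling $G_\ell$ is the one needed for the fifth column. The first row has $w=0$ and reproduces the factor of five in [3].*

The central lattice values of $\Delta M_K$ can thus be accommodated together with a SM rate for $K^+\to\pi^+\nu\bar\nu$ and a threefold or larger enhancement of $K_L\to\pi^0\nu\bar\nu$. This is impossible on the MB-branch.

The other kaon constraints involve parameters that do not enter (14):

- $K_L\to\mu^+\mu^-$ depends on the axial muon coupling, and hence on $G_e$.
- $\varepsilon'/\varepsilon$ depends on $G_u^{11}$, $G_d^{11}$ and $G_q^{33}$. The choice $G_q^{33}=G_u^{33}$ cancels the top-loop $Z$ coupling of [1], which would otherwise give too large a contribution.

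A specific model must also pass collider limits. In particular, the lepton couplings in the last two rows are in the range probed by LEP.

The argument of Section 3.2 also covers a term $\delta G\,V_{ti}^*V_{tj}$ in $G_q$, as in minimal flavour violation. It adds about $100\,\delta G$ to $w$, so Table 1 can also be realized with couplings a hundred times smaller.

### 4.4 Left-handed scenario

For $|G_d^{11}-G_d^{22}|\le0.1\,{\rm TeV}^{-1}$ and $R\le-0.1$, equations (15) and (18) give $|r|<0.02$. The MB-branch is then accurate, but charm mixing limits $R$.

Let $\hat G=VG_qV^\dagger$. Gauge interactions renormalize the LH $\Delta S=2$ and $\Delta C=2$ operators equally, apart from a QED effect of about 1% [13]. The top Yukawa coupling does not act on the first two generations in the up-quark mass basis. Hence
$$\frac{\rho\,\mathcal M_D}{\Delta M_K^{\rm exp}}\equiv R_D+iI_D=\Lambda_K^2\hat G_{21}^2,\qquad\rho=\frac{F_K^2m_KB_K}{F_D^2m_DB_D}=0.096(5).$$
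The ratio $\rho$ is independent of $M$ and of the QCD evolution.

The charm parameter $x_D=(m_{\text{CP-even}}-m_{\text{CP-odd}})/\Gamma_D$ has the opposite sign convention to $\Delta M_K$. With $\Gamma_D=1.604\times10^{-12}$ GeV we find
$$R_D=-44(2)\,x_D^{\rm BSM},\qquad|R_D+iI_D|=44(2)\,x_{12}^{\rm BSM},$$
where $x_{12}^{\rm BSM}=|\mathcal M_D|/\Gamma_D$. The measured values are $x_D\simeq x_{12}=(4.2^{+0.4}_{-0.5})\times10^{-3}$ and, for the CP-violating phase, $\phi_2^M=4^{+11}_{-10}$ mrad [17].

**Two generations.** First neglect $w$ and the third generation. This is an excellent approximation for the electroweak penguin benchmarks of [1, 2] without third-generation couplings. Then $V$ is a real rotation, so ${\rm Im}\,\hat G_{21}={\rm Im}\,z$ [12]. Since $|z^2|-{\rm Re}\,z^2=2({\rm Im}\,z)^2$,
$$|R+iI|-R=|R_D+iI_D|-R_D\equiv\sigma .\tag{23}$$
The left side is at least $-2R$, and the right side is at most $2|R_D+iI_D|$. Therefore
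$$R\ge-44\,x_{12}^{\rm BSM}.\tag{24}$$
Equality holds for an imaginary $z$ and equal diagonal entries.

CP data turn this inequality into a sum rule. From (23), $R=(I^2-\sigma^2)/2\sigma$ and $R_D=(I_D^2-\sigma^2)/2\sigma$. For $R<0$ we have $\sigma\ge2|R|$, so
$$|R-R_D|\le\frac{\max(I^2,I_D^2)}{4|R|}.$$
The SM phase in charm mixing is negligible here, and the $2\sigma$ range of $\phi_2^M$ gives $|I_D|<6\times10^{-3}$. Thus
$$\boxed{R=-44(2)\,x_D^{\rm BSM},}\qquad\text{up to a term smaller than }10^{-5}/|R|.\tag{25}$$

This relation needs no knowledge of the SM contribution to $x_D$. The targets (3) require $x_D^{\rm BSM}=2.7\%$ and $1.5\%$. The SM would then have to give $-2.3\%$ or $-1.1\%$, opposite in sign to the measurement and much larger.

Without such a cancellation we may impose $x_{12}^{\rm BSM}\le5.0\times10^{-3}$, the measured value plus $2\sigma$. This gives
$$R\ge-0.22,\qquad|{\rm Im}\,g_q^{21}|\le2.0\times10^{-3}\quad(M=3\ {\rm TeV}).$$
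It removes two thirds of the coupling range considered in [2].

**Three generations.** Now let $G_q$ be an arbitrary Hermitian matrix, and restore $w$. In the standard parametrization write $V=WO$, where $O$ is the Cabibbo rotation. Put $G'=OG_qO^T$, so that ${\rm Im}\,G'_{21}={\rm Im}\,z$. The first two rows of $W$ are
$$(c_{13},\,0,\,s_{13}e^{-i\delta}),\qquad(-s_{23}s_{13}e^{i\delta},\,c_{23},\,s_{23}c_{13}).$$
Multiplying out,
$$\hat G_{21}=c_{13}c_{23}G'_{21}+s_{23}\big(c_{13}^2G'_{31}-s_{13}^2e^{2i\delta}G'_{13}\big)+s_{13}e^{i\delta}\big[c_{23}G'_{23}+s_{23}c_{13}(G'_{33}-G'_{11})\big].$$
With $c_{13}c_{23}\simeq1$, the triangle inequality gives $|{\rm Im}\,z|\le|\hat G_{21}|+d$, where
$$d=0.042\,|G_q^{31}|+0.013\,|G_q^{32}|+1.6\times10^{-4}\,|G'_{33}-G'_{11}|.\tag{26}$$
From (8),
$$-R/\Lambda_K^2\le(z_2-b)^2+a^2-b^2\le(|z_2|+|w\lambda_t|)^2 .$$
Combining the two inequalities, for $R<0$,
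$$\boxed{\sqrt{-R}\le\sqrt{44\,x_{12}^{\rm BSM}}+\Lambda_K\big(d+|w\lambda_t|\big).}\tag{27}$$

The couplings $G_q^{3i}$ change $B_{d,s}$ mixing by a relative amount $9.4\,{\rm TeV}^2|G_q^{3i}/V_{ti}|^2$, as follows from the tree-level formula in [18]. Allowing 20% gives
$$|G_q^{31}|\le1.3\times10^{-3}\,{\rm TeV}^{-1},\qquad|G_q^{32}|\le6.1\times10^{-3}\,{\rm TeV}^{-1}.$$
Suppose also that the differences of diagonal couplings in (15) and (26) are at most $1/(3\,{\rm TeV})$. RG shifts of $z$ are then at most about $10^{-5}\,{\rm TeV}^{-1}$. Equation (27) gives $\sqrt{-R}\le0.47+0.15$, or $R\gtrsim-0.4$. Both targets in (3) remain out of reach.

The assumption of a single boson is essential. A second $Z'$ with real, non-universal diagonal couplings can cancel $\mathcal M_D$ without contributing to $\mathcal M_K$ at tree level.

### 4.5 QCD penguin scenario

This is the LHS with $G_u^{11}=G_d^{11}\equiv G_R$. In terms of the coefficients with flavour indices $2111$, the formula used in [1] is
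$$(\varepsilon'/\varepsilon)^{\rm BSM}={\rm Im}\big[-124\,\mathcal C_{qu}^{(1)}-194.3\,\mathcal C_{qu}^{(8)}+117\,\mathcal C_{qd}^{(1)}+184.5\,\mathcal C_{qd}^{(8)}\big]\,{\rm TeV}^2 .$$
With $\mathcal C^{(1)}=-zG_R$ and $\mathcal C^{(8)}\approx0.27\,\mathcal C^{(1)}$, it gives $\kappa_{\varepsilon'}\approx10^4\,{\rm TeV}^2\,G_R\,{\rm Im}\,z$.

If $G_d^{22}=0$ and ${\rm Re}\,z=0$, equations (5), (8) and (15) give $|\kappa_\varepsilon|\approx2|\kappa_{\varepsilon'}|$. This reproduces the exclusion found in [1]. Dropping either assumption removes it:

- If $G_d^{22}=G_d^{11}$, as for a flavour-blind QCD penguin, the effect (15) vanishes.
- For any $G_d^{22}$, equation (17) has the solution ${\rm Re}\,z=az_2/(z_2-b)$, with $\kappa_\varepsilon=0$. The back-rotation moves the allowed strip of ${\rm Re}\,z$, and for $|b|\ll|z_2|$ it leaves its width unchanged.

For example, take $G_R=0.1\,{\rm TeV}^{-1}$, $G_d^{22}=0$ and $z=(-0.07+5i)\times10^{-4}\,{\rm TeV}^{-1}$. This gives $\kappa_{\varepsilon'}\approx0.5$, $R\approx-0.12$ and $\kappa_\varepsilon\approx0$.

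The remaining limit comes from charm mixing. The two-generation bound on ${\rm Im}\,z$ gives
$$|\kappa_{\varepsilon'}|\lesssim0.7\,\frac{|G_R|}{0.1\,{\rm TeV}^{-1}},\tag{28}$$
to be combined with dijet limits on $G_R$.

## 5 Summary and Outlook

We have solved the $\varepsilon_K$ and $\Delta M_K$ constraints for a $Z'$ with one flavour-violating quark coupling and arbitrary diagonal and lepton couplings.

**Lesson 1:** The effect of SM radiative corrections on the correlation is governed by one real number $w$. Together with $\Delta M_K$, it fixes the phase of the coupling through (18). The two $K\to\pi\nu\bar\nu$ rates then fill the band (20), and the MB-branch is the case $w=0$.

**Lesson 2:** For a RH coupling, $w$ has no net loop suppression. An anticorrelation, or a large $K_L\to\pi^0\nu\bar\nu$ rate with a SM-like charged mode, would therefore not establish a second flavour-violating coupling. The factor-of-five limit of [3] is replaced by (21).

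**Lesson 3:** For a LH coupling, a suppression of $\Delta M_K$ implies the positive contribution (25) to $x_D$. Barring cancellations, a confirmed value $R<-0.4$ would exclude the LHS with the coupling ranges of Section 4.4, while leaving the RHS open.

**Lesson 4:** The QCD penguin scenario is not excluded by $\varepsilon_K$. It is bounded by charm mixing through (28).

For lepton-universal couplings, measurements of both rates determine $r$ up to discrete ambiguities. A precise lattice value of $\Delta M_K$ would then determine $|w|$, and so probe the top and Higgs couplings of the $Z'$ in kaon experiments.

## A Hadronic matrix elements

We use the $\overline{\rm MS}$ bag parameters at 3 GeV from [19]:
$$B_K=0.506(17),\qquad B_4=0.78,\qquad B_5=0.49,\qquad B_D=0.757(27).$$
With $F_K=155.7$ MeV and $F_D=212$ MeV they give the value of $\rho$ in Section 4.4.

Let $O_1$ be the SM-like $\Delta S=2$ operator, and let $O_4$ and $O_5$ be the colour-singlet and colour-crossed scalar left-right operators. Their coefficients in the Hamiltonian are [10]
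$$C_4=C^{(8)}=\tfrac23(C_S-C_V),\qquad C_5=2C^{(1)}-\tfrac13C^{(8)}=2C_V .$$
With $\chi=m_K^2/(m_s+m_d)^2=31.5$, the matrix elements relative to that of $O_1$ are
$$r_4=\frac{3\chi B_4}{4B_K}=36.4,\qquad r_5=\frac{\chi B_5}{4B_K}=7.6 .$$

Let $F=m_s^2(3\,{\rm GeV})/m_s^2(\Lambda)\approx3.4$. At leading order, $C_S$, $C_V$ and the coefficient of $O_1$ scale as $F$, $F^{-1/8}$ and $F^{-1/4}$. Thus
$$\mathcal M_K\propto\tfrac12F^{-1/4}z^2-z\big[\tfrac23r_4F\,\zeta_S-(\tfrac23r_4-2r_5)F^{-1/8}\zeta_V\big].$$
Comparison with (8) gives
$$\kappa_S=\tfrac23r_4F^{5/4}\approx112,\qquad\kappa_V=(\tfrac23r_4-2r_5)F^{1/8}\approx10.5 .$$
As a check, tree-level LH and RH couplings cancel in $\mathcal M_K$ at the ratio $1/[2(\kappa_S-\kappa_V)]\approx0.005$. Ref. [13] finds 0.004.
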